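\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\card}{card}

\begin{document}

\title[Interpolation by squares]{Interpolation by squares and the extremal truncated moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real multisequence $\beta\equiv\beta^{(2n)}$ is \textit{extremal} when the rank of its moment matrix $\cM(n)$ equals the number of points in its algebraic variety $\cV$. Curto, Fialkow and M\"oller proved that such a $\beta$ has a representing measure precisely when $\cM(n)\geq0$ and $\beta$ is \textit{consistent}, and that the measure is then unique and $\rank\cM(n)$-atomic. We give a short proof that uses no prior moment theory. A dimension count shows that every function on $\cV$ is a linear combination of squares on which the Riesz functional is strictly positive. The existence of the measure, its positivity, the number of its atoms and its uniqueness are all read off from these squares.
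\end{abstract}

\maketitle

\section{Introduction}

Fix $d,n\geq1$, and let $\beta\equiv\beta^{(2n)}=\{\beta_i\}_{i\in\mathbb{Z}_+^d,\,|i|\leq2n}$ be a family of real numbers. Write $\cP_k$ for the real polynomials in $x_1,\dots,x_d$ of degree at most $k$. The \textit{Riesz functional} of $\beta$ is the linear map $\Lambda:\cP_{2n}\to\R$ with $\Lambda(x^i)=\beta_i$. In the \textit{truncated moment problem} one looks for a \textit{representing measure}, that is, a positive Borel measure $\mu$ on $\R^d$ with
\begin{equation*}
\Lambda(f)=\int f\,d\mu\qquad(f\in\cP_{2n}).
\end{equation*}
We call $\mu$ \textit{$m$-atomic} if it is a combination, with strictly positive coefficients (its \textit{densities}), of point masses $\delta_w$ at $m$ distinct points.

The \textit{moment matrix} is $\cM(n):=(\beta_{i+j})_{|i|,|j|\leq n}$. If $\hat p$ denotes the vector of coefficients of $p$, then $\hat q^{\,T}\cM(n)\hat p=\Lambda(pq)$ for $p,q\in\cP_n$. The kernel of $\cM(n)$ determines the \textit{algebraic variety} $\cV$ of $\beta$:
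\begin{align*}
\cN_n&:=\{p\in\cP_n:\cM(n)\hat p=0\},\\
\cV&:=\{w\in\R^d:p(w)=0\text{ for all }p\in\cN_n\}.
\end{align*}
Put $r:=\rank\cM(n)$ and $v:=\card\cV$, and say that $\beta$ is \textit{extremal} if $r=v$. We will be concerned with two conditions:
\begin{align}
&\text{(Positivity)}&&\cM(n)\geq0;\\
&\text{(Consistency)}&&\Lambda(f)=0\text{ whenever }f\in\cP_{2n}\text{ vanishes on }\cV.
\end{align}
Our purpose is to give a simpler proof of the following theorem of R.~Curto, L.~Fialkow and H.~M.~M\"oller.

\begin{theorem}[{\cite[Theorem 1.3]{CFM}}]\label{main}
Assume that $r=v$. Then each of the following statements implies the other two:\newline
(i) some measure represents $\beta$;\newline
(ii) exactly one measure represents $\beta$, and it is $r$-atomic;\newline
(iii) $\cM(n)$ is positive semidefinite and $\beta$ is consistent.
\end{theorem}

There are two proofs of existence in \cite{CFM}, and we know of no later proof that is shorter. The first \cite[Lemmas 2.3 and 2.5, Remark 2.6]{CFM} obtains a signed measure on $\cV$ by duality and uses it to factor $\cM(n)$. It then compares ranks in the factorization to find Lagrange polynomials, uses these to show that the densities are nonnegative, and compares ranks again to show that they are nonzero. The second \cite[Proposition 3.1, Lemma 4.1, Theorem 4.2]{CFM} inverts a generalized Vandermonde matrix to define a signed measure. It then checks the moments of this measure, establishes its positivity by means of determinants, and goes on to prove uniqueness, quoting from \cite{CF1} and \cite{CF2} facts about the location and size of the support. Subsequent work has applied the theorem to particular column relations \cite{CY}, \cite{CM}, or has developed existence criteria for general data by means of convex geometry \cite{BF}.

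Both proofs first produce a signed measure and afterwards determine its sign. We begin instead with an $r$-dimensional space of polynomials on which $\Lambda(p^2)$ is positive definite, find Lagrange polynomials $\ell_w$ in that space by counting dimensions, and \textit{interpolate with $\ell_w^2$ in place of $\ell_w$}. The densities then appear as the numbers $\Lambda(\ell_w^2)$, which are strictly positive by construction. No signed measure, duality argument, factorization or determinant is needed, and neither is any result from \cite{CF1} or \cite{CF2}.

The simplification lies in this order of argument; the ingredients are known. Injectivity of restriction to $\cV$, and the formula $\Lambda(\ell_w^2)$ for the densities of a measure already constructed, occur in \cite[Lemmas 2.2 and 2.5]{CFM}. Squaring a Lagrange polynomial is the classical way to see that Gaussian quadrature has positive weights \cite[Section 3.4]{Sze}. Interpolation at the atoms is central to M.~Laurent's treatment of moment matrices \cite{Lau} and to F.-H.~Vasilescu's bases of idempotents \cite{Vas2}. P.~di~Dio and K.~Schm\"udgen \cite[Section 4]{DS} prove uniqueness with squares of interpolating polynomials, as we do.

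Section \ref{extremal} contains the whole proof of Theorem \ref{main}. Three further equivalent conditions are given in \cite[Theorem 4.2]{CFM}; we derive these in Section \ref{flat}, again without quoting any moment theory. Section \ref{example} illustrates the construction.

\section{The Extremal Moment Problem}\label{extremal}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (ii) $\Rightarrow$ (i) is trivial.

(i) $\Rightarrow$ (iii). Let $\nu$ be a representing measure. Then $\Lambda(p^2)=\int p^2\,d\nu\geq0$ for $p\in\cP_n$, so $\cM(n)\geq0$. Let $g$ be the sum of the squares of the members of a basis of $\cN_n$. Then $\int g\,d\nu=\Lambda(g)=0$, while $g=0$ on $\cV$ and $g>0$ off $\cV$. Hence
\begin{equation}\label{support}
\nu(\R^d\setminus\cV)=0,
\end{equation}
and consistency follows by integration.

(iii) $\Rightarrow$ (ii). Let $\cE$ be any vector space complement of $\cN_n$ in $\cP_n$. Then $\dim\cE=r$ and, because $\cM(n)\geq0$,
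\begin{equation}\label{definite}
\Lambda(p^2)>0\qquad(p\in\cE,\ p\neq0).
\end{equation}
By consistency, no such $p$ vanishes identically on $\cV$. The restriction map $\cE\to\R^{\cV}$ is therefore injective, and hence bijective, since $r=v$. For $w\in\cV$, let $\ell_w\in\cE$ be equal to $1$ at $w$ and to $0$ on the rest of $\cV$. If $f\in\cP_{2n}$, then $f-\sum_{w\in\cV}f(w)\,\ell_w^2$ lies in $\cP_{2n}$ and vanishes on $\cV$, so consistency gives
\begin{equation*}
\Lambda(f)=\sum_{w\in\cV}\Lambda(\ell_w^2)\,f(w).
\end{equation*}
In view of (\ref{definite}), this says that
\begin{equation}\label{measure}
\mu:=\sum_{w\in\cV}\Lambda(\ell_w^2)\,\delta_w
\end{equation}
is an $r$-atomic representing measure. Any representing measure $\nu$ satisfies (\ref{support}), so $\nu(\{w\})=\int\ell_w^2\,d\nu=\Lambda(\ell_w^2)$ for each $w\in\cV$, and $\nu=\mu$.
\end{proof}

\begin{remark}
The hypothesis $r=v$ entered only in the passage from injectivity to bijectivity. For arbitrary $\beta$ with a representing measure, the argument up to that point proves the familiar inequality $r\leq v$.
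\end{remark}

\section{Moment Matrices and Flat Extensions}\label{flat}

We now turn to the additional conditions of \cite[Theorem 4.2]{CFM}. Let $\beta$ be extremal, with $\cV=\{w_1,\dots,w_r\}$. Suppose that $p_1,\dots,p_r\in\cP_n$ are such that $\cB:=\{\cM(n)\hat p_i\}_{i=1}^r$ is a basis for the column space of $\cM(n)$, and put $V_{\cB}:=(p_i(w_k))_{i,k=1}^r$. When this matrix is invertible, define $\mu_{\cB}:=\sum_k\rho_k\delta_{w_k}$ by
\begin{equation}\label{system}
V_{\cB}\,(\rho_1,\dots,\rho_r)^T=(\Lambda(p_1),\dots,\Lambda(p_r))^T.
\end{equation}
A \textit{flat extension} of $\cM(n)$ is a matrix of rank $r$ which is the moment matrix $\cM(n+1)$ of some multisequence $\beta^{(2n+2)}$ extending $\beta$.

For flat extensions, \cite{CFM} appeals to the flat extension theorem of Curto and Fialkow \cite{CF1}. The part of that theorem which we need is the next lemma, and it does not require extremality. We include a proof for completeness. It is the known argument by commuting symmetric operators (cf. \cite{Put}, \cite{Vas1}, \cite{Lop}), carried out on the space $\cE$.

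\begin{lemma}\label{flatlemma}
If $\cM(n)\geq0$ and $\cM(n+1)$ is a flat extension, then the corresponding multisequence $\beta^{(2n+2)}$ has a representing measure.
\end{lemma}

\begin{proof}
Let $L$ be the Riesz functional of $\beta^{(2n+2)}$, and let $\cN_{n+1}\subseteq\cP_{n+1}$ correspond to the kernel of $\cM(n+1)$. Take a complement $\cE$ of $\cN_n$ in $\cP_n$. By (\ref{definite}), $\langle p,q\rangle:=L(pq)$ is an inner product on $\cE$, and $\cE\cap\cN_{n+1}=\{0\}$. Flatness thus gives $\cP_{n+1}=\cE\oplus\cN_{n+1}$. The associated projection $\pi$ onto $\cE$ satisfies
\begin{equation}\label{projection}
L(pq)=\langle\pi p,\pi q\rangle\qquad(p,q\in\cP_{n+1}).
\end{equation}
Define $T_j:\cE\to\cE$ by $T_jp:=\pi(x_jp)$ $(1\leq j\leq d)$. Then
\begin{equation}\label{shift}
\langle T_jp,\pi q\rangle=L(x_jpq)=\langle p,\pi(x_jq)\rangle\qquad(p\in\cE,\ q\in\cP_n).
\end{equation}
Taking $q\in\cE$ shows that $T_j$ is symmetric. For $p,q\in\cE$ we also have $\langle T_jp,T_kq\rangle=L(x_jx_kpq)=\langle T_kp,T_jq\rangle$, so the $T_j$ commute. Hence $\cE$ has an orthonormal basis $e_1,\dots,e_r$ of common eigenvectors, say $T_je_s=z_{sj}e_s$. Put $z_s:=(z_{s1},\dots,z_{sd})\in\R^d$ and $c_s:=\langle e_s,\pi1\rangle$. With $p=e_s$, (\ref{shift}) reads $\langle e_s,\pi(x_jq)\rangle=z_{sj}\langle e_s,\pi q\rangle$. By induction on the degree, $\langle e_s,\pi q\rangle=c_s\,q(z_s)$ for all $q\in\cP_{n+1}$. Now (\ref{projection}) becomes
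\begin{equation*}
L(pq)=\sum_{s=1}^rc_s^2\,p(z_s)q(z_s)\qquad(p,q\in\cP_{n+1}).
\end{equation*}
The products $pq$ span $\cP_{2n+2}$, so $\sum_sc_s^2\delta_{z_s}$ represents $\beta^{(2n+2)}$.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{CFM}}]
Assume that $r=v$. Statements (i)--(iii) of Theorem \ref{main} are also equivalent to each of the following:\newline
(iv) $V_{\cB}$ is invertible and $\mu_{\cB}$ represents $\beta$, for one basis $\cB$ (or for all of them);\newline
(v) $\cM(n)$ is positive semidefinite and has at least one flat extension;\newline
(vi) $\cM(n)$ is positive semidefinite and has exactly one flat extension.
\end{theorem}

\begin{proof}
Statement (iv) contains (i), and (vi) $\Rightarrow$ (v) $\Rightarrow$ (i) by Lemma \ref{flatlemma}. Conversely, assume (i)--(iii), and let $\mu$ be the measure (\ref{measure}).

For any $\cB$, the polynomials $p_1,\dots,p_r$ form a basis of a complement $\cE$ of $\cN_n$. The bijection $\cE\to\R^{\cV}$ of Section \ref{extremal} has matrix $V_{\cB}^T$, so $V_{\cB}$ is invertible. Integrating each $p_i$ against $\mu$ shows that the densities of $\mu$ solve (\ref{system}). Thus $\mu_{\cB}=\mu$, which proves (iv).

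The matrix $\cM(n+1)$ formed from the moments of $\mu$ is a sum of $r$ matrices of rank one and contains $\cM(n)$, so it is a flat extension. By Lemma \ref{flatlemma}, every flat extension is formed from the moments of some measure representing $\beta$, and by (ii) that measure is $\mu$. This proves (vi).
\end{proof}

\section{An Example with $r=v=4$}\label{example}

\begin{example}
We apply (\ref{measure}) to the data of \cite[Example 1.5]{CFM}, which are shown there to be positive, consistent and extremal. Here $d=n=2$, and the nonzero moments $\beta_{ij}=\Lambda(x^iy^j)$ are
\begin{gather*}
\beta_{00}=1,\quad\beta_{20}=\tfrac12,\quad\beta_{02}=\tfrac32,\quad\beta_{30}=-\tfrac54,\quad\beta_{12}=-\tfrac34,\\
\beta_{22}=\tfrac38,\quad\beta_{40}=\beta_{04}=\tfrac{45}8.
\end{gather*}
The space $\cN_2$ is spanned by $(2x+1)y$ and $x^2+y^2+4x-2$, so we may let $\cE$ be the span of $1,x,y,x^2$. Two points of $\cV$ are $w=(-\frac12,\frac t2)$ with $t=\pm\sqrt{15}$, and for these
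\begin{equation*}
\ell_w=\frac2{15}(2-4x-x^2)+\frac yt,\qquad\Lambda(\ell_w^2)=\frac15.
\end{equation*}
The other two are $w=(s-2,0)$ with $s=\pm\sqrt6$, and for these
\begin{equation*}
\ell_w=\frac{(2x+1)(x+2+s)}{24-6s},\qquad\Lambda(\ell_w^2)=\frac{18+7s}{60}.
\end{equation*}
The four densities agree with those computed in \cite{CFM} from (\ref{system}). \qed
\end{example}

\end{document}
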